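\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\usepackage[margin=0.95in]{geometry}

\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SW}{\mathsf{SW}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\AUR}{\mathsf{AUR}}
\newcommand{\PA}{\mathbf{PA}}
\newcommand{\PT}{\mathbf{PT}}
\newcommand{\Res}{\mathbf{Res}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\title{Asymptotically Optimal Strategyproof Mechanisms\\ without Payments or Prior\\
--- Many Agents, and Proportionality for Free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well $m$ divisible items can be allocated among $n$ agents with normalized linear utilities
by a strategyproof mechanism that uses neither money nor a prior.

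For social welfare:
\begin{itemize}[leftmargin=0.4cm]
\item We determine the optimal competitive ratio as $n\to\infty$, uniformly in $m$.
It is $(1+o(1))\left(\frac1k+\frac{k-1}{n}\right)$, where $k=\min\{m,\sqrt n\}$.
For $m\ge\sqrt n$ this is $(2+o(1))/\sqrt n$.
\item The ratio is attained by a randomized polynomial-time posted-price mechanism.
It allocates everything and is \emph{proportional}: every agent obtains utility at least $1/n$.
Asymptotically, no proportional rule does better, even if incentives are ignored.
\end{itemize}

For fairness:
\begin{itemize}[leftmargin=0.4cm]
\item We give a reduction that turns every strategyproof mechanism for $n-1$ agents into one for $n$ agents
that is exactly proportional and discards nothing. It loses at most a $1/n$ fraction of the competitive ratio.
\item For every $n$, we obtain a strategyproof and proportional mechanism that gives each agent
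at least $1/3$ of her utility in the maximum Nash welfare allocation. The factor tends to $1/e$.
To our knowledge, no constant factor was known under these two requirements.
\item With lotteries, the same holds with factor $1/e^2$ for all subadditive utilities, including over indivisible items.
\end{itemize}
\end{abstract}

\section{Introduction}

When a group shares resources and cannot charge its members for them, it can always split every resource equally.
Nobody can manipulate this rule, and each of the $n$ members receives a $1/n$ fraction of her total value.
But the rule ignores preferences. If the members want different things, it leaves each of them with $n$ times less than she could have had.

One would like to keep both virtues of the equal split, \emph{strategyproofness} and \emph{proportionality}, and to be efficient as well.
Impossibility theorems going back to Hurwicz~\cite{Hurwicz} show that these goals conflict;
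for two agents with linear utilities, strategyproofness and Pareto efficiency already force a dictatorship~\cite{Schummer}.
The question that remains is how much efficiency must be given up.

Guo and Conitzer~\cite{GC} made this question quantitative for divisible items and linear utilities.
They measure a strategyproof (SP) mechanism by its competitive ratio, the worst-case fraction of the first-best social welfare that it attains.
Cheung~\cite{Cheung} improved the bounds for two agents and singled out optimal competitive mechanisms as the main goal for further work.
For general $n$, he proposed mechanisms in which each agent spends virtual money at prices set by the others.

We show that price taking does lead to asymptotically optimal mechanisms, for any number of items.
We also show that proportionality can be added to any SP mechanism at almost no cost.

\subsection{Related Work}

For two agents, Guo and Conitzer~\cite{GC} gave a $0.828$-competitive mechanism for two items,
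and Cole, Gkatzelis and Goel~\cite{CGG2} gave a $\frac23$-competitive mechanism for any number of items.
Cheung~\cite{Cheung} raised these ratios to more than $\frac56$ and to $0.67776$.
For many agents, Han et al.~\cite{Han} proved that no SP mechanism beats $1/m$ in the limit $n\to\infty$,
and that none beats $4/\sqrt n$ when $m\ge\sqrt n$.

The main positive result for many agents is the Partial Allocation (PA) mechanism of Cole et al.~\cite{CGG}.
It gives every agent a $1/e$ fraction of her utility in the allocation that maximizes the product of the utilities, the \emph{Nash allocation}.
They also proved that no SP mechanism guarantees a fraction above $\frac{n+1}{2n}$.
The Nash allocation attains a $(2\sqrt n-1)/n$ fraction of the first-best welfare~\cite{BFT} (see also~\cite{CKKK}),
so PA is $(2/e-o(1))/\sqrt n$-competitive.
PA obtains its incentives by discarding resources, and it is not proportional.
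When all agents are identical, it leaves each of them with about $1/(en)$.

Mechanisms that are both SP and proportional include those obtained from scoring rules by Freeman et al.~\cite{FWVP},
and the fractional rules behind recent maximin-share guarantees~\cite{BFM,MTW}.
We know of no such mechanism with a constant approximation of the Nash allocation.

Our constructions use several known ideas.
Handing the surplus to a randomly excluded agent is a classical way to balance the budget of a mechanism with money~\cite{GL,Faltings}.
SP approximations of market equilibrium have been studied for large economies with a fixed set of goods~\cite{Kovalenkov,Hashimoto}.
Learning prices by multiplicative updates along a random order is standard in online packing~\cite{AD,GM},
where the required supply grows with $\log m$.
Adding fresh weight after each update resembles the fixed-share method~\cite{HW}.

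\subsection{Our Contribution}

In Section~\ref{sec:res}, we run an arbitrary SP mechanism on a random list of agents and give whatever is left to one more random agent.
We show that the result is always exactly proportional, however unfair or wasteful the original mechanism is.

In Sections~\ref{sec:pt} and~\ref{sec:upper}, we determine the optimal competitive ratio up to a factor $1+O(n^{-1/6}\ln^{2/3}n)$, for all $m$.
The mechanism posts prices to a random sample of the agents.
The main difficulty is that $m$ is unrestricted, so there may be far too many items to learn a price for each.
We bound the excess demand for an item by the number of \emph{records} among the bids for it, which does not depend on $m$.
Asymptotically, then, strategyproofness and proportionality cost the same amount of worst-case welfare,
and requiring both costs no more than requiring either one.

In Section~\ref{sec:nash}, we apply the reduction to PA.
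For every $n$, this gives an SP and proportional mechanism that discards nothing and gives each agent at least $1/3$ of her Nash utility.
As $n$ grows, the factor tends to the $1/e$ of PA itself.
We also show that no constant factor is possible when agents have unequal entitlements.
In Section~\ref{sec:sub}, we extend the positive result to subadditive utilities and indivisible items.

\section{Preliminaries}

\paragraph{Problem Setting.}
There is a set $N$ of $n\ge2$ agents, and one unit of each of $m$ divisible items.
A vector is \emph{normalized} if its entries are nonnegative and sum to $1$.
Agent $i$ has a normalized vector $u_i$, and her utility for a bundle $x\in[0,1]^m$ is $u_i(x)=u_i\cdot x$.
We write $\one$ for the bundle consisting of everything, so $u_i(\one)=1$.
An allocation is a list of bundles with $\sum_i x_i\le\one$.

A mechanism maps normalized bids to an allocation, or to a finite lottery over allocations.
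In the latter case, utilities are expected utilities.
For linear utilities a lottery can be replaced by its mean, so randomization adds no power.
A mechanism is
\begin{itemize}[leftmargin=0.6cm,itemsep=0pt]
\item \emph{SP} if bidding $u_i$ maximizes the utility of agent $i$, whatever the others bid;
\item \emph{full} if $\sum_i x_i=\one$ always;
\item \emph{proportional} if every truthful agent obtains utility at least $1/n$.
\end{itemize}

Let $\SW^A(u)$ be the sum of the utilities under mechanism $A$ when all agents are truthful.
The first-best welfare is $\OPT(u)=\sum_j\max_i u_{ij}$, which lies between $1$ and $\min\{n,m\}$.
We call $A$ \emph{$\alpha$-competitive} if $\SW^A(u)\ge\alpha\cdot\OPT(u)$ for all $u$.
Let $\rho(n,m)$ be the supremum of the competitive ratios of all SP mechanisms, whether or not they are full or proportional.

\paragraph{Useful Definitions and Facts.}
For nonempty $S\subseteq N$, let $\AUR(S)$ be the \emph{attainable utility region}~\cite{Cheung}:
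the set of utility vectors of allocations among the agents in $S$.
It is compact and convex, and contains a positive vector.
Hence the product of the coordinates has a unique maximizer $\beta(S)$ on it.
Let $\Pi(S)=\prod_{i\in S}\beta_i(S)$, and $\Pi(\emptyset)=1$.
An allocation attaining $\beta(S)$ is a \emph{Nash allocation} for $S$.
It is also known as a proportionally fair allocation, or a competitive equilibrium from equal incomes.
We call $\beta_i(N)$ the \emph{Nash utility} of agent $i$.
The following facts are standard.

\begin{prop}\label{prop:nash}
Let $S'\subseteq S\subseteq N$, with $|S|=s\ge1$ and $|S'|=s'$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $\sum_{i\in S} r_i/\beta_i(S)\le s$ for every $r\in\AUR(S)$.
\item $\prod_{i\in S'}\beta_i(S)\ \le\ \Pi(S')\ \le\ (s/s')^{s'}\prod_{i\in S'}\beta_i(S)$, where $(s/s')^{s'}$ is read as $1$ if $s'=0$.
\end{enumerate}
\end{prop}

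\begin{proof}
Part (a) is the first-order condition for maximizing $\sum_i\ln r_i$ over a convex set.
Part (b) is trivial if $s'=0$.
Otherwise, the restriction of $\beta(S)$ to $S'$ lies in $\AUR(S')$, which gives the first inequality.
Extending $\beta(S')$ by zeros gives a point of $\AUR(S)$, so $\sum_{i\in S'}\beta_i(S')/\beta_i(S)\le s$ by (a).
The AM--GM inequality gives the second inequality.
\end{proof}

\section{A Reduction to Full and Proportional Mechanisms}\label{sec:res}

Let $A$ be a mechanism for $T$ agents, where $1\le T\le n-1$. It need not treat its $T$ positions symmetrically.
We define a mechanism for $n$ agents as follows.

\medskip
\noindent\fbox{\parbox{0.97\linewidth}{
$\Res(A)$:
\begin{enumerate}[itemsep=0pt,topsep=2pt]
\item Draw a uniformly random list $\sigma(1),\dots,\sigma(T+1)$ of distinct agents.
\item Run $A$ with agent $\sigma(t)$ in position $t$, for $t=1,\dots,T$.
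\item Give everything that $A$ leaves unallocated to agent $\sigma(T+1)$.
\end{enumerate}}}
\medskip

For $n=2$, this yields the swap-dictatorial mechanisms of~\cite{GC}.
If $T=n-1$ and each agent in $A$ chooses from one fixed menu, it yields rules of the kind used in~\cite{FWVP,MTW}.
Here the options of an agent in $A$ may depend arbitrarily on the other bids.

The last agent has no control over what she receives, and it may be worthless to her.
But every bundle taken away from her is one that she could have obtained herself, had she been in the position of the agent who took it.
She is as likely to be in that position as to be last.

\begin{theorem}\label{thm:res}
If $A$ is SP, then $\Res(A)$ is SP, full and proportional.
If $A$ is also $\alpha$-competitive, then $\Res(A)$ is $(\alpha T/n)$-competitive.
\end{theorem}

\begin{proof}
The mechanism is full by Step 3.
It is SP for each fixed $\sigma$, because $A$ is SP and the bids of the agents outside $A$ are ignored.

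For proportionality, fix a truthful agent $i$ and arbitrary bids of the others.
Let $\tau$ be a uniformly random list of $T$ distinct agents from $N\setminus\{i\}$.
Let $\tau^t$ be $\tau$ with its $t$-th entry replaced by $i$.
Write $A_t(\tau)$ for the bundle of position $t$ when $A$ is run on the list $\tau$.

Agent $i$ occupies each of the $T+1$ positions with probability $1/n$.
Given $\sigma(T+1)=i$, the list passed to $A$ is distributed as $\tau$.
Given $\sigma(t)=i$ with $t\le T$, it is distributed as $\tau^t$.
So her utility $U_i$ satisfies
\[
nU_i~=~\sum_{t=1}^T\E\,u_i\big(A_t(\tau^t)\big)~+~\E\,u_i\Big(\one-\sum_{t=1}^T A_t(\tau)\Big).
\]
In the list $\tau^t$, agent $i$ could submit the bid of agent $\tau(t)$, and she would then receive $A_t(\tau)$.
Since $A$ is SP, $\E\,u_i(A_t(\tau^t))\ge\E\,u_i(A_t(\tau))$. Therefore
\begin{equation}\label{eq:imitate}
nU_i~\ge~\E\left[\sum_{t=1}^T u_i\big(A_t(\tau)\big)+u_i\Big(\one-\sum_{t=1}^T A_t(\tau)\Big)\right]~\ge~u_i(\one)~=~1.
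\end{equation}

Finally, each agent takes part in $A$ with probability $T/n$.
Restricting a first-best allocation to the participants shows that their expected first-best welfare is at least $(T/n)\,\OPT(u)$.
\end{proof}

\section{An Asymptotically Optimal Price-Taking Mechanism}\label{sec:pt}

Consider a market with a normalized price vector $p$, in which an agent has one unit of virtual money.
She may buy up to $R$ units of each item, and any money that she does not spend is converted to the bundle $\one$, whose price is $1$.
If she buys $z$, she ends up with $z+(1-p\cdot z)\one$, and her utility is $1+(u_i-p)\cdot z$.
All quantities will be scaled down afterwards to fit the supply.

Lemma~\ref{lem:gain} below implies that, for $R=2\sqrt n$, the total utility is large enough at \emph{every} price vector.
So the only task of the prices is to balance demand and supply.
We let $T$ agents shop in turn, and adjust the prices multiplicatively according to their net trades.
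After each round we also mix the bid of the departing agent into the prices.
This last step is what removes the dependence on $m$.

The mechanism has a real parameter $k\ge1$. Set
\[
R=2k,\qquad \delta=\left(\frac{R\ln^2 n}{n}\right)^{1/3},\qquad T=\lceil\delta n\rceil,\qquad \eta=\frac\delta R,\qquad Q=(1+9\delta)T.
\]
Throughout this section we assume $\delta\le\frac13$. This forces $n\ge54\ln^2n>25$, and hence
\begin{equation}\label{eq:par}
T\le n/2,\qquad \eta\le1/6,\qquad 1/n\le\delta,\qquad R\le\delta^3n\le\delta T.
\end{equation}

\noindent\fbox{\parbox{0.97\linewidth}{
$\PT_k(b^1,\dots,b^T)$: Start with $p^1=\one/m$ and $D^0=0$. For $t=1,\dots,T$:
\begin{enumerate}[itemsep=1pt,topsep=2pt]
\item Call item $j$ \emph{open} if $D_j^{t-1}\le8\delta T$, and \emph{closed} otherwise.
\item Among all $z\in[0,R]^m$ that vanish on closed items and satisfy $p^t\cdot z\le1$, choose a maximizer $z^t$ of $(b^t-p^t)\cdot z$.
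Take $z_j^t=0$ whenever $b_j^t\le p_j^t$, and break other ties by a fixed rule.
\item Let $d^t=z^t-(p^t\cdot z^t)\one$ and $D^t=D^{t-1}+d^t$. Allocate $(\one+d^t)/Q$ to position $t$.
\item Set $\displaystyle p_j^{t+1}=\frac{t\,p_j^t\,(1+\eta d_j^t)+b_j^t}{t+1}$ for every item $j$.
\end{enumerate}}}
\medskip

Our mechanism for $n$ agents is $\Res(\PT_k)$.
Step 2 is a fractional knapsack problem, so a run takes $O(Tm\log(2m))$ arithmetic operations.
The mechanism follows the price-taking principle of Cheung's Dynamic-Increasing-Price mechanisms~\cite{Cheung}.
It departs from their definition by converting unspent money.

\begin{lemma}\label{lem:feasible}
For all bids, every $p^t$ is normalized and $\PT_k$ outputs an allocation. Moreover, $\PT_k$ is SP.
\end{lemma}

\begin{proof}
We always have $-1\le d_j^t\le R$, so bundles and prices are nonnegative.
If $p^t$ is normalized, then $p^t\cdot d^t=0$, and Step 4 shows that $p^{t+1}$ is normalized.

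The quantity $D_j^t$ grows by at most $R$ in a round where $j$ is open, and does not grow in a round where $j$ is closed.
By \eqref{eq:par}, $D_j^T\le8\delta T+R\le9\delta T$.
So the total amount of item $j$ allocated is $(T+D_j^T)/Q\le1$.

The vector $p^t$ and the set of open items depend only on earlier bids, and later bids do not affect position $t$.
An agent $i$ in that position obtains utility $(1+(u_i-p^t)\cdot z^t)/Q$, which Step 2 maximizes when $b^t=u_i$.
\end{proof}

For the rest of this section, the agents are truthful and $b^t=u_{\sigma(t)}$, where $\sigma$ is the random list drawn by $\Res(\PT_k)$.

Next, we show that items rarely close.
Once a bid has been mixed into the price of an item, a little excess demand drives the price above that bid.
The excess can then grow further only if an agent with a higher bid arrives.
In a random order, this happens only logarithmically many times.

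\begin{lemma}\label{lem:open}
For each item $j$, with probability at least $1-1/n$, item $j$ is open in all rounds.
\end{lemma}

\begin{proof}
Rank the agents by $u_{ij}$, breaking ties by index.
Call round $t$ a \emph{record} if $\sigma(t)$ ranks highest among $\sigma(1),\dots,\sigma(t)$. Let $K$ be the number of records among the $T$ rounds.
The relative order of the $T$ agents is uniformly random.
So the rounds are records independently of each other, round $t$ with probability $1/t$.
Thus $\E\,2^K=\prod_{t=1}^T(1+1/t)=T+1\le n$, and Markov's inequality gives
\[
\Pr[K>3\ln n]~\le~n^{1-3\ln2}~\le~1/n.
\]
It suffices to show that if $K\le3\ln n$, then $D_j^t\le8\delta T$ for all $t$.

Define
\[
P_t=t\,p_j^t,\qquad G_t=\sum_{s=1}^t\ln(1+\eta d_j^s),\qquad G_0=0.
\]
Each increment of $G$ is at most $\ln(1+\eta R)\le\ln\frac43$.
Step 4 reads $P_{t+1}=P_t(1+\eta d_j^t)+b_j^t$, so
\begin{equation}\label{eq:price}
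P_r~\ge~b_j^s\,\exp(G_{r-1}-G_s)\qquad\text{for all }1\le s<r\le T.
\end{equation}

Fix $t\ge1$, and let $s$ be the last record with $s\le t$. It exists because round $1$ is a record. We claim that
\begin{equation}\label{eq:between}
G_t~\le~G_s+\ln(4T/3).
\end{equation}
This is clear if $d_j^r\le0$ for all $r$ with $s<r\le t$.
Otherwise, let $r$ be the last round in this range with $d_j^r>0$.
Then $z_j^r>0$, so $b_j^r>p_j^r\ge0$ by Step 2.
Also $b_j^s\ge b_j^r$, by the choice of $s$. By \eqref{eq:price},
\[
b_j^s\,\exp(G_{r-1}-G_s)~\le~r\,p_j^r~<~T\,b_j^s .
\]
Since $b_j^s>0$, we get $G_{r-1}<G_s+\ln T$.
Together with $G_t\le G_r\le G_{r-1}+\ln\frac43$, this proves \eqref{eq:between}.

By \eqref{eq:between} and \eqref{eq:par}, $G_t\le G_{s-1}+\ln(16T/9)\le G_{s-1}+\ln n$.
Induction on the number of records now gives
\begin{equation}\label{eq:G}
G_t~\le~K\ln n~\le~3\ln^2n\qquad\text{for all }t.
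\end{equation}

It remains to pass from $G_t$ to $D_j^t$.
For $d\in[-1,R]$ we have $(d+1)(d-R)\le0$, that is, $d^2\le(R-1)d+R$.
Also $\ln(1+y)\ge y-y^2$ for $y\ge-\frac12$. Summing over the rounds,
\[
G_t~\ge~\eta\big(1-\eta(R-1)\big)D_j^t-\eta^2RT.
\]
Note that $1-\eta(R-1)\ge\frac12$. So if $D_j^t>0$, then \eqref{eq:G} yields
\[
D_j^t~\le~\frac{2G_t}{\eta}+2\eta RT~\le~\frac{6R\ln^2n}{\delta}+2\delta T~=~6\delta^2n+2\delta T~\le~8\delta T.\qedhere
\]
\end{proof}

Let $g_i^t\ge0$ be the optimal value in Step 2 of round $t$ for the bid $u_i$.
This is what agent $i$ would gain from shopping in that round. It is determined by $\sigma(1),\dots,\sigma(t-1)$.

\begin{lemma}\label{lem:gain}
Let $J$ be a set of items that are open in round $t$. Let $w=\sum_{j\in J}u_{ij}$ and $\pi=\sum_{j\in J}p_j^t$.
Then for every real $h\in[1,k]$,
\[
g_i^t~\ge~(2h-1)w-h^2\pi.
\]
\end{lemma}

\begin{proof}
We use $0\le w\le1$ and $2h-1\le\min\{h^2,R\}$.
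If $w\le\pi$, the right-hand side is at most $0$. So let $w>\pi$.
If $R\pi\le1$, the agent can buy $R$ units of each item in $J$, and
\[
g_i^t~\ge~R(w-\pi)~\ge~(2h-1)(w-\pi)~\ge~(2h-1)w-h^2\pi.
\]
If $R\pi>1$, she can buy $1/\pi$ units of each item in $J$. Since $(w-h\pi)^2\ge0$,
\[
g_i^t~\ge~\frac{w-\pi}{\pi}~\ge~\frac{w^2}{\pi}-w~\ge~2hw-h^2\pi-w.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:pt}
The mechanism $A=\Res(\PT_k)$ is SP, full and proportional.
For every profile $u$ and every real $h\in[1,k]$,
\[
\SW^A(u)~\ge~\frac{n+(1-2\delta)(2h-1)\,\OPT(u)-h^2}{(1+9\delta)\,n}.
\]
\end{theorem}

\begin{proof}
The first statement follows from Lemma~\ref{lem:feasible} and Theorem~\ref{thm:res}.

For each item $j$, fix an agent $o(j)$ who values it most. Fix a round $t\le T$, and let $F=N\setminus\{\sigma(1),\dots,\sigma(t-1)\}$.
For $i\in F$, let $J_i$ be the set of items $j$ that are open in round $t$ and have $o(j)=i$.
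These sets are disjoint, so their prices sum to at most $1$. By Lemma~\ref{lem:gain},
\[
\sum_{i\in F}g_i^t~\ge~(2h-1)\sum_{i\in F}\sum_{j\in J_i}u_{ij}~-~h^2.
\]
Item $j$ contributes $\max_iu_{ij}$ to the double sum, unless $o(j)\notin F$ or $j$ is closed.
The first event has probability $(t-1)/n\le\delta$.
The second has probability at most $1/n\le\delta$, by Lemma~\ref{lem:open}. Hence
\[
\E\sum_{i\in F}g_i^t~\ge~(1-2\delta)(2h-1)\,\OPT(u)-h^2.
\]
Given $\sigma(1),\dots,\sigma(t-1)$, the agent $\sigma(t)$ is uniform in $F$.
Since $|F|\le n$ and the gains are nonnegative, $\E\,g_{\sigma(t)}^t\ge\frac1n\E\sum_{i\in F}g_i^t$.
The agent in position $t$ obtains utility $(1+g_{\sigma(t)}^t)/Q$.
Summing over the $T$ positions, and using $T/Q=1/(1+9\delta)$, proves the bound.
\end{proof}

\section{A Matching Upper Bound}\label{sec:upper}

The hard profile has $h$ specialists, each of whom wants a different item, and $n-h$ agents who value these $h$ items equally.
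Profiles of this kind are familiar from work on the price of fairness~\cite{CKKK}.
The next bound sharpens those of Han et al.~\cite{Han}.

\begin{prop}\label{prop:upper}
Let $A$ be SP, and let $h$ be an integer with $1\le h\le\min\{n,m\}$. There is a profile $u$ with
\[
\OPT(u)=h\qquad\text{and}\qquad\SW^A(u)\le1+\frac{h(h-1)}{n-h+1}.
\]
\end{prop}

\begin{proof}
Average $A$ over all relabelings of the agents.
The resulting mechanism is SP and gives equal bundles to agents with equal bids.
Its welfare at a profile is the average welfare of $A$ over the relabelings of that profile, so it suffices to prove the bound for it.

Let $v$ be the normalized vector that is uniform on items $1,\dots,h$.
Let agent $i\le h$ value only item $i$, and let $u_i=v$ for $i>h$. Then $\OPT(u)=h$.
Let $x$ be the allocation at this profile.

Suppose that one agent $i\le h$ had utility vector $v$ instead.
There would then be $n-h+1$ agents with this vector, so she would obtain at most $1/(n-h+1)$.
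She could obtain $x_i$ by posing as a specialist. Hence $v\cdot x_i\le1/(n-h+1)$.
Since $x_{ii}\le h\,(v\cdot x_i)$ and $\sum_{i\in N}v\cdot x_i\le1$, the welfare of $x$ is
\begin{equation}\label{eq:hard}
\sum_{i\le h}x_{ii}+\sum_{i>h}v\cdot x_i~\le~1+(h-1)\sum_{i\le h}v\cdot x_i ,
\end{equation}
which is at most $1+h(h-1)/(n-h+1)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $k=\min\{m,\sqrt n\}$ and $\delta=(2k\ln^2n/n)^{1/3}$, so that $\delta=O(n^{-1/6}\ln^{2/3}n)$ uniformly in $m$. Then
\[
(1-11\delta)\left(\frac1k+\frac{k-1}{n}\right)~\le~\rho(n,m)~\le~\frac{1}{1-n^{-1/2}}\left(\frac1k+\frac{k-1}{n}\right).
\]
The lower bound is achieved by a full and proportional mechanism.
In particular, $\rho(n,m)=(2+o(1))/\sqrt n$ for $m\ge\sqrt n$.
\end{theorem}

\begin{proof}
If $\delta>\frac13$, the lower bound is negative, and the equal split achieves it.
Otherwise, apply Theorem~\ref{thm:pt} with $h=k$, and write $W=\OPT(u)$.
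We have $n-k^2\ge(n-k^2)W/k\ge0$, because either $k^2=n$, or $k=m\ge W$ and $k^2<n$. Thus
\[
n+(1-2\delta)(2k-1)W-k^2~\ge~(1-2\delta)\left(\frac{n-k^2}{k}+2k-1\right)W~=~(1-2\delta)\left(\frac nk+k-1\right)W.
\]
The lower bound follows, since $(1-2\delta)/(1+9\delta)\ge1-11\delta$.

Proposition~\ref{prop:upper} with $h=\lfloor k\rfloor$ gives $\rho(n,m)\le\frac1h+\frac{h-1}{n-h+1}$.
Either $k$ is an integer or $k=\sqrt n$, so $h\ge(1-n^{-1/2})k$.
Also $n-h+1\ge(1-n^{-1/2})n$. This proves the upper bound.
\end{proof}

On the hard profile, any allocation that gives every agent at least $1/n$ has $\sum_{i\le h}v\cdot x_i\le h/n$.
By \eqref{eq:hard}, its welfare is at most $1+h(h-1)/n$.
So the upper bound in Theorem~\ref{thm:main} also holds for all proportional rules, including those that are not SP.

A single mechanism is in fact asymptotically optimal over a wide range of first-best values.
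Take $k=n/\ln^5n$ for large $n$, so that $\delta=2^{1/3}/\ln n$.
If $W=\OPT(u)\le k$, apply Theorem~\ref{thm:pt} with $h=W$.
Since $(2W-1)W\le2(n+W(W-1))$, the welfare is at least
\[
\frac{1-4\delta}{1+9\delta}\left(1+\frac{W(W-1)}{n}\right).
\]
By Proposition~\ref{prop:upper}, this is the best possible guarantee up to a factor $1+o(1)$, simultaneously for all integers $W\le\min\{m,k\}$.

\section{A Proportional Mechanism within a Constant Factor of the Nash Allocation}\label{sec:nash}

We now turn to a guarantee for each individual agent.
We first recall the PA mechanism of Cole et al.~\cite{CGG}, in a randomized form that will also serve in Section~\ref{sec:sub}.

\medskip
\noindent\fbox{\parbox{0.97\linewidth}{
$\PA$, for a set $S$ of agents (all quantities are computed from the bids):
\begin{enumerate}[itemsep=0pt,topsep=2pt]
\item Compute a Nash allocation $x$ for $S$, breaking ties by a fixed rule.
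\item Agent $i$ receives $x_i$ with probability $f_i=\big(\prod_{\ell\in S\setminus\{i\}}\beta_\ell(S)\big)\big/\,\Pi(S\setminus\{i\})$, and nothing otherwise.
\end{enumerate}}}
\medskip

By Proposition~\ref{prop:nash}(b), $f_i\le1$.
Whatever agent $i$ bids, her utility equals her true utility for $x$, times the product of the others' reported utilities for $x$, divided by $\Pi(S\setminus\{i\})$.
The denominator does not depend on her bid, and a truthful bid makes Step 1 maximize the numerator.
So $\PA$ is SP, and a truthful agent $i$ obtains utility
\begin{equation}\label{eq:pa}
\Pi(S)\,/\,\Pi(S\setminus\{i\}).
\end{equation}

We use $\Res(\PA)$ with $T=n-1$.
For the analysis, we need the known fact that with linear utilities, no Nash utility falls when other agents leave; see, e.g.,~\cite{SS}.
We include a proof.

\begin{lemma}\label{lem:mono}
If $i\in S\subseteq N$, then $\beta_i(S)\ge\beta_i(N)$.
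\end{lemma}

\begin{proof}
Let $x$ be a Nash allocation for $N$, and let $q_j=\max_{i\in N}u_{ij}/\beta_i(N)$.
Since $x$ maximizes $\sum_i\ln u_i(x_i)$, each item with $q_j>0$ is fully allocated, and only to agents attaining this maximum.
Hence $q\cdot x_i=u_i(x_i)/\beta_i(N)=1$ for all $i$. Define $x'$ and $q'$ in the same way for $S$.

Suppose that $B=\{i\in S:\beta_i(S)<\beta_i(N)\}$ is nonempty.
Let $J$ be the set of items $j$ with $q_j>0$ and $x_{ij}>0$ for some $i\in B$.
Then $\sum_{j\in J}q_j\ge\sum_{i\in B}q\cdot x_i=|B|$.
For $j\in J$ and such an agent $i$, we have $q_j'\ge u_{ij}/\beta_i(S)>q_j$. So $\sum_{j\in J}q'_j>|B|$.

On the other hand, if $j\in J$ and $x'_{\ell j}>0$, then $u_{\ell j}/\beta_\ell(S)=q_j'>q_j\ge u_{\ell j}/\beta_\ell(N)$, so $\ell\in B$.
Thus $x'$ gives all of $J$ to $B$, and $\sum_{j\in J}q_j'\le\sum_{\ell\in B}q'\cdot x'_\ell=|B|$. This is a contradiction.
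\end{proof}

\begin{theorem}\label{thm:nash}
For all $n\ge2$ and all $m$, the mechanism $\Res(\PA)$ is SP, full and proportional.
When all agents are truthful, each agent $i$ obtains utility at least $c_n\,\beta_i(N)$, where (with $0^0=1$)
\[
c_n=\Big(1-\frac1n\Big)\Big(1-\frac1{n-1}\Big)^{n-2}.
\]
We have $c_n\ge\frac13$ for all $n$, and $c_n\to1/e$.
\end{theorem}

\begin{proof}
The first statement follows from Theorem~\ref{thm:res}.
With probability $1-1/n$, agent $i$ belongs to the set $S$ of $n-1$ agents on which $\PA$ is run.
In that case \eqref{eq:pa}, Proposition~\ref{prop:nash}(b) and Lemma~\ref{lem:mono} show that her utility is
\[
\frac{\Pi(S)}{\Pi(S\setminus\{i\})}~\ge~\Big(\frac{n-2}{n-1}\Big)^{n-2}\beta_i(S)~\ge~\Big(\frac{n-2}{n-1}\Big)^{n-2}\beta_i(N).
\]

The second factor of $c_n$ decreases to $1/e$.
So $c_n\ge\frac{10}{11e}>\frac13$ for $n\ge11$, and $c_n\ge\frac67(\frac89)^8>\frac13$ for $7\le n\le10$.
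The values $c_2,\dots,c_6$ are $\frac12,\frac13,\frac13,\frac{27}{80},\frac{128}{375}$.
\end{proof}

In particular, the geometric mean of the utilities is at least $1/3$ of its maximum,
and no allocation more than triples the utility of every agent.
The mechanism also has a competitive ratio of order $1/\sqrt n$ for every $n$.

\begin{cor}\label{cor:sw}
A mechanism that gives every agent $i$ utility at least $\max\{1/n,\ c\,\beta_i(N)\}$ is $(2\sqrt{cn}-1)/n$-competitive.
This applies to $\Res(\PA)$ with $c=c_n$.
\end{cor}

\begin{proof}
Let $w_i\in[0,1]$ be the utilities in a first-best allocation, and let $W=\sum_iw_i$.
By Proposition~\ref{prop:nash}(a) and the Cauchy--Schwarz inequality, $\sum_iw_i\beta_i(N)\ge W^2/n$.
Agent $i$ obtains at least $(1-w_i)/n+w_i\,c\,\beta_i(N)$. So the welfare is at least
\[
1-\frac Wn+\frac{cW^2}{n}~\ge~\left(2\sqrt{\frac cn}-\frac1n\right)W.\qedhere
\]
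\end{proof}

The guarantee of PA extends to weighted agents~\cite{CGG}, but Theorem~\ref{thm:nash} does not.
Suppose that two agents have entitlements $\epsilon$ and $1-\epsilon$, where $0<\epsilon<\frac12$.
The weighted Nash allocation maximizes $u_1(x_1)^\epsilon\,u_2(x_2)^{1-\epsilon}$.

\begin{prop}\label{prop:weights}
Suppose that an SP mechanism for two items always gives agent $2$ utility at least $1-\epsilon$,
and gives agent $1$ at least a $c$ fraction of her weighted Nash utility. Then $c\le2/\ln\frac1{2\epsilon}$.
\end{prop}

\begin{proof}
Let $u_1=(1,0)$ and $u_2=(v,1-v)$, with $v\in[\epsilon,\frac12]$.
The weighted Nash utility of agent $1$ is $\epsilon/v$.
Write the bundle of agent $2$ as $(1-x(v),1-y(v))$. Then $x(v)\ge c\epsilon/v$.
The loss $\lambda(v)=v\,x(v)+(1-v)\,y(v)$ of agent $2$ lies in $[0,\epsilon]$, so $y(v)\le2\epsilon$.
By strategyproofness, $\lambda(v)=\min_{v'}\{v\,x(v')+(1-v)\,y(v')\}$.
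So $\lambda$ is concave and Lipschitz, and $\lambda'=x-y$ almost everywhere. Hence
\[
c\,\epsilon\ln\frac1{2\epsilon}~\le~\int_\epsilon^{1/2}x(v)\,dv~=~\lambda(\tfrac12)-\lambda(\epsilon)+\int_\epsilon^{1/2}y(v)\,dv~\le~2\epsilon.\qedhere
\]
\end{proof}

\section{Subadditive Utilities and Indivisible Items}\label{sec:sub}

In this section, the set of bundles $X$ is either $[0,1]^m$ or $\{0,1\}^m$.
Utilities and bids are continuous nondecreasing functions $u:X\to[0,1]$ with $u(0)=0$ and $u(\one)=1$.
They are \emph{subadditive}: $u(x+y)\le u(x)+u(y)$ whenever $x,y,x+y\in X$.
For indivisible items, this includes all normalized monotone submodular utilities.

A lottery can no longer be replaced by its mean.
Strategyproofness and proportionality refer to expected utilities, and $\OPT(u)$ is the largest welfare of any allocation.
Let $\AUR(S)$ be the set of expected utility vectors of finite lotteries.
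It is the convex hull of a compact set, and it contains the positive vector obtained by giving $\one$ to a random member of $S$.
So $\beta(S)$ and $\Pi(S)$ are defined as before, and the proofs of Proposition~\ref{prop:nash} and Corollary~\ref{cor:sw} apply.

In Step 1 of $\PA$, we now draw $x$ from a lottery attaining $\beta(S)$, independently of the coins in Step 2.
The argument for strategyproofness and for \eqref{eq:pa} is unchanged.
Lemma~\ref{lem:mono} relied on linearity, so we compare with $\beta(N)$ directly.

\begin{theorem}\label{thm:sub}
For subadditive utilities, $\Res(\PA)$ is SP, full and proportional.
When all agents are truthful, each agent $i$ obtains expected utility at least $\beta_i(N)/e^2$.
The mechanism is $(2\sqrt n/e-1)/n$-competitive.
\end{theorem}

\begin{proof}
The proof of Theorem~\ref{thm:res} uses linearity only in the last inequality of \eqref{eq:imitate}, and there subadditivity suffices.
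This gives the first statement.

Let $i\in S\subseteq N$ with $|S|=n-1$.
Apply the first inequality of Proposition~\ref{prop:nash}(b) to $S\subseteq N$, and the second to $S\setminus\{i\}\subseteq N$. This gives
\[
\frac{\Pi(S)}{\Pi(S\setminus\{i\})}~\ge~\Big(1-\frac2n\Big)^{n-2}\beta_i(N).
\]
So agent $i$ obtains at least $(1-\frac1n)(1-\frac2n)^{n-2}\beta_i(N)$.
For $n=2$, the factor is $\frac12$.
For $n\ge3$, use $\ln y\le\frac12(y-1/y)$ and $\ln y\le y-1$, both valid for $y\ge1$:
\[
(n-2)\ln\frac n{n-2}+\ln\frac n{n-1}~\le~2-\frac2n+\frac1{n-1}~\le~2.
\]
So the factor is at least $e^{-2}$. The competitive ratio follows from Corollary~\ref{cor:sw} with $c=e^{-2}$.
\end{proof}

We make no claim about the running time of this mechanism for general subadditive utilities.

\section{Discussion and Open Problems}

Theorem~\ref{thm:main} is asymptotic.
We have not optimized its error term, and its lower bound is informative only for very large $n$.
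It does not determine $\rho(n,m)$ for a fixed $n\ge3$, nor the second-order term.
The error comes from balancing two needs.
The sample must be large enough to learn prices, and small enough that the prices are independent of most agents.
Is $\rho(n,m)\ge2/\sqrt n-O(1/n)$ for all $m$?

Our two main guarantees are achieved by different mechanisms.
A mixture with weight $\gamma$ on $\Res(\PA)$ is SP, full and proportional.
It keeps a $1-\gamma-o(1)$ fraction of the optimal competitive ratio and a $\gamma/3$ fraction of every Nash utility.
We do not know whether one mechanism can attain both guarantees without this loss.

Finally, we have not obtained envy-freeness, which is stronger than proportionality for full mechanisms.
For linear utilities PA is envy-free~\cite{CGG}, but it is not full.
Our reduction does not ensure envy-freeness, because the remainder that an agent receives depends on which agent she is.
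Is there an SP, full and envy-free mechanism that gives every agent a constant fraction of her Nash utility?

\end{document}
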